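\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\cov}{\text{cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ate}{\alpha_{ate}}

\title{\textbf{Instrumental-Variable Panel Designs With Unrestricted Selection on Gains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{dcl} identify the average treatment effect (ATE) in instrumental-variable panel designs, provided there is no selection on gains given the instrument, and effects evolve identically in all locations. We remove the first restriction and weaken the second to parallel trends in effects. Three periods suffice, and the first stage may be heterogeneous and non-monotone. In exchange, parallel trends must continue to hold when locations are reweighted by exponential functions of their treatment changes. We show that no finite number of such reweightings is enough. When the treatment's long difference is bounded away from zero and positive, we give a root-$G$ asymptotically normal estimator of the ATE that requires no smoothness condition.
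\end{abstract}

\section{Introduction}

Consider a panel of $G$ locations, where the potential outcome at period $t$ is $Y_t(d)=Y_t(0)+\alpha_t d$ and the slope $\alpha_t$ varies across locations. The treatment $D_t$ is endogenous, and $Z$ collects the values of an instrument at all dates. For instance, in \citet{adh}, $D_t$ is a commuting zone's exposure to Chinese imports. \citet{dcl}, hereafter dCL, show that first-difference two-stage least squares (2SLS) may weight some of the slopes negatively. Their Theorem 4 identifies the ATE with an instrumental-variable correlated-random-coefficient (IV-CRC) estimand. Besides parallel trends, that theorem requires that $\alpha_t-\alpha_1$ be the same in every location, and that slopes be mean independent of the treatment given $Z$. The latter condition excludes selection on gains. It typically fails when locations with large effects also respond more to the instrument.

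\medskip
We identify the ATE without either condition. The idea is easiest to see with three periods and a time-invariant slope $\alpha$. Let $\dot Y_t=Y_t-Y_1$, $X_t=D_t-D_1$ and $U_t=Y_t(0)-Y_1(0)$, so that $\dot Y_t=U_t+\alpha X_t$. Then
\begin{equation*}
J\equiv\dot Y_2X_3-\dot Y_3X_2=U_2X_3-U_3X_2
\end{equation*}
is observed and does not involve $\alpha$. Suppose that $E(U_t|Z)=\mu_t$, and that the covariances between $U$ and $X$ do not vary with $Z$. Then
\begin{equation*}
E(J|Z)=\mu_2E(X_3|Z)-\mu_3E(X_2|Z)+\text{constant}.
\end{equation*}
Hence a 2SLS regression of $J$ on $(X_3,-X_2)$ recovers the trends $(\mu_2,\mu_3)$, whatever the relation between $\alpha$ and the treatment. This gives $E(\alpha X_t)=E(\dot Y_t)-\mu_t$, which is not yet the ATE. Now weight locations by $e^{s'X}$. If parallel trends holds in the weighted population for all small $s$, the same regression gives $E(\alpha X_te^{s'X})$. This is the Laplace transform of $E(\alpha|X)X_t$, so it determines $E(\alpha|X)$ wherever $X\neq0$.

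\medskip
Our main result, Theorem \ref{th_main}, extends this argument to slopes that vary over time in a location-specific way. It places no restriction on the joint distribution of $(\alpha_1,D,Z)$ other than moment, relevance and no-stayer conditions on its margins. Its identifying assumption, stable parallel trends, holds if the treatment is the sum of a confounding shock and of an independent component through which the instrument operates. Neither component needs to be observed, or to be recoverable from the data.

\medskip
One would prefer to drop dCL's restrictions at no cost. We show that this is impossible. Theorem \ref{th_mean} gives a necessary and sufficient condition for identification under assumptions weaker than theirs. It also shows that no model containing theirs can accommodate the leading form of selection on gains. Theorem \ref{th_sharp} shows that the identified set is still the real line if parallel trends survives only finitely many reweightings, and that two periods are in general not enough.

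\medskip
Finally, we turn to estimation. Inverting a Laplace transform is severely ill-posed, so one may expect logarithmic rates. Yet Theorem \ref{th_est} gives a root-$G$ asymptotically normal estimator if the treatment is bounded and $D_T-D_1\geq a>0$. We assume no density, no smoothness, and nothing on the zeros of characteristic functions. When $D_T-D_1$ is only assumed to be non-zero, we prove consistency but no rate.

\medskip
Section 2 introduces the model. Section 3 studies the IV-CRC estimand. Section 4 contains our identification and estimation results, and Section 5 our recommendations. Section 6 collects the proofs.

\subsection*{Related literature}

After dCL, the closest paper is \citet{laage}. She also leaves the slopes' dependence on the treatment unrestricted, and identifies their mean with three periods. Her slopes are time invariant, and she needs an observed or identified control variable. As she points out, this typically requires scalar heterogeneity in the first stage. We allow for location-specific first-stage coefficients, in which case such a variable is generally unavailable. Our models are not nested, since she covers several regressors and some non-additive first stages. \citet{li} allows for time-varying slopes, using a monotone first stage and a sufficient statistic for the fixed effect. \citet{mw} restrict the dependence between slopes and instruments, and \citet{fvl} let the number of periods grow. In cross-sections, \citet{hv} and \citet{mt} restrict first-stage heterogeneity, and \citet{hhm} show that identification generally fails with random coefficients in both stages.

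\medskip
Eliminating the slope by a projection or a determinant is due to \citet{cham} and \citet{gp}. See \citet{cjr} and \citet{bp} for recent developments. Those papers assume strictly exogenous regressors. Restrictions on conditional covariances appear in \citet{mw} and \citet{lewbel}, and \citet{schennach} differentiates Fourier transforms to handle a latent regressor. To our knowledge, combining the determinant with exponential reweighting is new, and so is fixed-$T$ identification of the ATE with unrestricted slopes and a heterogeneous first stage.

\medskip
Our estimator uses Tikhonov regularization \citep[see][]{bf}. Root-$G$ estimation of a functional in an inverse problem rests on a range condition \citep{st}, which is usually assumed, together with a source condition \citep[e.g.][]{bennett}. We prove that the range condition holds in our setting. That step was suggested by the solvability of convolution equations with analytic right-hand sides \citep{ehrenpreis}. One-sided supports also help in the deconvolution problem of \citet{dm}.

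\section{Setup, notation, and main definitions}

\paragraph{Data and potential outcomes.} We observe $G$ independent and identically distributed copies of $(Z,D,Y)$, where $D=(D_1,\dots,D_T)'$, $Y=(Y_1,\dots,Y_T)'$, $Y_t=Y_t(D_t)$, and $T\geq2$. We omit the location index. Let $L^{1+}$ be the set of variables with a finite moment of some order $p>1$.

\begin{assumption}[Linear effects]\label{as_lin}
For all $t$, $Y_t(d)=Y_t(0)+\alpha_td$, with $Y_t(0)$ and $\alpha_t$ in $L^{1+}$. For some $c>0$, $E(e^{c|D|})<\infty$.
\end{assumption}

The target is $\ate=\frac1T\sum_{t=1}^TE(\alpha_t)$. Define $\dot Y_t$, $X_t$ and $U_t$ as in the introduction, and let $\varepsilon_t=\alpha_t-\alpha_1$. The vectors $X$, $U$, $\varepsilon$ and $s$ have coordinates $t=2,\dots,T$. Let $\tilde D_t=E(D_t|Z)$ and $\tilde X=E(X|Z)$. We have
\begin{equation}\label{eq:model}
\dot Y_t=U_t+\varepsilon_tD_t+\alpha_1X_t.
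\end{equation}

\paragraph{Identification.} A structure is a distribution of $(Z,D,(Y_t(0),\alpha_t)_{t\leq T})$. Two structures are observationally equivalent if they generate the same distribution of $(Z,D,Y)$. The identified set under some assumptions is the set of values of $\ate$ across the structures that satisfy them and are observationally equivalent to the true one.

\paragraph{Reweighted parallel trends.} For any variable $\xi$, let
\[
E_s(\xi|Z)=E(\xi e^{s'X}|Z)\big/E(e^{s'X}|Z),
\]
and let $\cov_s$ be the corresponding covariance.

\begin{definition}
Condition PT$(s)$ holds if, for all $t\geq2$, $E_s(U_t|Z)$, $E_s(\varepsilon_t|Z)$ and $\cov_s(\varepsilon_t,D_t|Z)$ are almost surely constant. We then let
\[
\lambda_t(s)=E_s(\varepsilon_t|Z),\qquad \mu_t(s)=E_s(U_t|Z)+\cov_s(\varepsilon_t,D_t|Z).
\]
\end{definition}

\paragraph{The assumptions in dCL.} In our notation, their Assumptions 7 to 9 are:
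\begin{enumerate}
\item[(a)] $\varepsilon$ is non-random;
\item[(b)] $E(U|Z)$ is constant;
\item[(c)] $E(\alpha_1|D_t,Z)=E(\alpha_1|Z)$ for all $t$.
\end{enumerate}
Conditions (a) and (b) imply PT$(0)$, and (c) implies $\cov(\alpha_1,X|Z)=0$. Their rank conditions say that $\tilde X\neq0$ almost surely, and that no non-zero $(m,\ell)\in\R^{2(T-1)}$ makes $(m_t+\ell_t\tilde D_t)_{t\geq2}$ almost surely proportional to $\tilde X$. This requires $T\geq3$.

\section{The IV-CRC estimand is not robust to selection on gains}

Let $\mathcal N$ be the set of triples $(m,\ell,\zeta)$, with $m,\ell\in\R^{T-1}$ and $\zeta=\zeta(Z)\in L^{1+}$, such that $m_t+\ell_t\tilde D_t+\zeta\tilde X_t=0$ almost surely for all $t\geq2$.

\begin{theorem}\label{th_mean}
Suppose that Assumption \ref{as_lin} holds.
\begin{enumerate}
\item Assume PT$(0)$ and that $\cov(\alpha_1,X|Z)$ is constant. If $E(\zeta)+\frac1T\sum_{t\geq2}\ell_t=0$ for all $(m,\ell,\zeta)\in\mathcal N$, then $\ate$ is identified. Otherwise, its identified set is $\R$.
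\item Assume (a), (b), and $\cov(\alpha_1,X|Z)=\kappa(Z)\tilde X$ with $\kappa(Z)\in L^{1+}$. Then there is an observationally equivalent structure that satisfies (a)--(c) and whose ATE is $\ate+E(\kappa(Z))$.
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th_mean}.} The rank conditions in dCL say that $\mathcal N=\{0\}$. Under our sampling and moment conditions, Point 1 therefore contains their identification result. It also covers some designs with $T=2$, in the spirit of \citet{gp}. If $(\tilde X_2,\tilde D_2)$ has a density bounded below near a point $(0,d)$, then $(m_2+\ell_2\tilde D_2)/\tilde X_2$ is not integrable unless $m_2=\ell_2=0$, so $\mathcal N=\{0\}$.

Point 2 marks the limit of this approach. If $E(\kappa(Z))\neq0$, the IV-CRC estimand is biased, and no test can detect the bias. Moreover, no model that contains both this structure and dCL's model identifies $\ate$. To allow for such selection on gains, one has to strengthen another assumption.

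\paragraph{An example with a sign reversal.} Let $T=3$, $D_t=\beta Z_t+V_t$ and $Y_t(0)=V_t$. Here $\beta$, $Z$ and $V$ are independent, $Z$ is uniform on a cube, $V$ is centered and bounded, and $\beta$ equals $3$ or $-1$ with equal probabilities. Let $\alpha_t=1\{\beta=-1\}$. Then $\kappa(Z)=\cov(\alpha_1,\beta)/E(\beta)=-1$. All effects are non-negative and $\ate=1/2$, but the IV-CRC estimand is $-1/2$. This example satisfies the assumptions of Theorem \ref{th_main} below.

\section{Reweighted IV-CRC estimator}

\subsection{The ATE is identified under stable parallel trends}

\paragraph{Identifying assumption.}
\begin{assumption}[Stable parallel trends]\label{as_spt}
PT$(s)$ holds for all $s$ in a neighborhood of $0$.
\end{assumption}
Assumption \ref{as_spt} restricts the evolutions $U$ and $\varepsilon$, but not the levels $Y_1(0)$ and $\alpha_1$. The next lemma gives primitive conditions for it.

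\begin{lemma}\label{lem_prim}
Suppose that Assumption \ref{as_lin} holds, and that $D=V+W$, where $V$ is independent of $(Z,W)$ and $E((U,\varepsilon)|V,W,Z)=E((U,\varepsilon)|V)$. Then Assumption \ref{as_spt} holds. If $\varepsilon$ is non-random, it suffices to have such a decomposition of $X$ rather than $D$.
\end{lemma}

Think of $V$ as the shocks that make the treatment endogenous. They may be serially correlated, and related in any way to the evolutions of untreated outcomes and of effects. Then $W$ contains the treatment's fixed effect and its response to the instrument. For instance, in the shift-share first stage of dCL, $W$ includes the sum over sectors of share $\times$ coefficient $\times$ shock. The coefficients may vary by location, sector and period, and may have either sign. The slope $\alpha_1$ can be any function of $(V,W,Z)$ and of other unobservables. What Lemma \ref{lem_prim} does require is that locations that respond differently to the instrument face the same distribution of confounding shocks. The case $V=0$ is a strictly exogenous treatment, and the case where $W$ is a function of $Z$ is an additive control-function model.

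\paragraph{Instrument relevance.} For distinct $t,u\geq2$, let
\[
J_{tu}=\dot Y_tX_u-\dot Y_uX_t,\qquad R_{tu}=(D_tX_u,\,-D_uX_t,\,D_u,\,-D_t,\,D_1,\,1)'.
\]
\begin{assumption}[Relevance]\label{as_rank}
For each $t\geq2$, there is $u\notin\{1,t\}$ such that the six coordinates of $E(R_{tu}|Z)$ are linearly independent random variables.
\end{assumption}
This is a standard 2SLS rank condition, which only involves observed variables and can hold with $T=3$. It is equivalent to the existence of a bounded $H_t=H_t(Z)\in\R^6$ such that $E(H_tR_{tu}')$ is invertible. Indeed, one may take $H_t=\rho/(1+|\rho|)$ with $\rho=E(R_{tu}|Z)$. For each $t$, fix such a pair $(u,H_t)$. For $s$ near $0$, let
\[
\theta^t(s)=E\big(H_tR_{tu}'e^{s'X}\big)^{-1}E\big(H_tJ_{tu}e^{s'X}\big)
\]
be the coefficients of the 2SLS regression of $J_{tu}$ on $R_{tu}$, weighted by $e^{s'X}$.

\paragraph{Identification result.}
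\begin{theorem}\label{th_main}
Suppose that Assumptions \ref{as_lin}--\ref{as_rank} hold.
\begin{enumerate}
\item For all $t\geq2$ and $s$ near $0$,
\begin{gather}
\lambda_t(s)=\theta^t_1(s),\qquad \mu_t(s)=\theta^t_3(s)+\frac{\partial\theta^t_2}{\partial s_t}(s),\label{eq:lm}\\
E\big(\alpha_1X_te^{s'X}\big|Z\big)=E\big((\dot Y_t-\mu_t(s)-\lambda_t(s)D_t)e^{s'X}\big|Z\big).\label{eq:key}
\end{gather}
\item For all $t\geq1$, $E(\alpha_t|Z,X)$ is identified on $\{X\neq0\}$. In particular, if $P(X=0)=0$, then every $E(\alpha_t)$ is identified, and so is $\ate$.
\item If effects are assumed to be time invariant, Point 2 holds with Assumption \ref{as_rank} replaced by the following condition: no affine line of $\R^{T-1}$ contains $\tilde X$ almost surely.
\end{enumerate}
\end{theorem}

\paragraph{Intuition.} As $t$ varies, the left-hand side of \eqref{eq:key} is the gradient in $s$ of $E(\alpha_1e^{s'X}|Z)$. Its cross-derivatives are therefore symmetric, whatever $\alpha_1$ is. Imposing that symmetry on the right-hand side yields the regression of $J_{tu}$ on $R_{tu}$. A cross-derivative needs two treatment changes, hence three periods. Point 2 also identifies how effects vary with the treatment given $Z$, which (c) assumes away.

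\subsection{Identification fails under weaker conditions}

\begin{theorem}\label{th_sharp}
Suppose that Assumption \ref{as_lin} holds. The identified set of $\ate$ is $\R$ in each of the following cases.
\begin{enumerate}
\item One assumes PT$(s)$ only for $s$ in a finite set $\mathcal S$, $D$ is bounded, and $X$ has a density given $Z$.
\item One makes Assumption \ref{as_spt}, and $P(X=0)>0$.
\item One makes Assumption \ref{as_spt}, $T=2$, and $|X_2|$ is bounded away from $0$.
\item One makes Assumption \ref{as_spt}, and $X|Z\sim N(m+\nu w,\nu I)$ for some $m,w\in\R^{T-1}$ and some $\nu=\nu(Z)\in[1,2]$.
\end{enumerate}
This remains true if effects are also assumed to be time invariant.
\end{theorem}

\paragraph{Consequences of Theorem \ref{th_sharp}.} Point 1 holds however strong the instrument is, and however large $T$ is. With $\mathcal S=\{0\}$, it shows that (c) cannot simply be removed from dCL's theorem. Points 2 and 3 show that the no-stayer condition is necessary, and that three periods are needed in general. In Point 4, $\tilde X$ can be any function of $Z$ with values in a line segment, so the relevance condition in Point 3 of Theorem \ref{th_main} cannot be dispensed with. We do not know whether Assumption \ref{as_rank} is minimal when effects vary over time.

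\subsection{Estimation and inference}

In this subsection, $D$ is bounded. Let $L=D_T-D_1$, and let $B$ be a known bound on $|L|$. Since $\ate=E(\alpha_1)+\frac1T\sum_{t\geq2}\lambda_t(0)$, we use
\[
\widehat\alpha_{ate}=\widehat\alpha_1+\frac1T\sum_{t\geq2}\widehat\theta^t_1(0),
\]
where $\widehat\theta^t(0)$ is the unweighted sample 2SLS coefficient. It remains to define $\widehat\alpha_1$.

\paragraph{A convolution equation.} Take $t=T$ and $s=(0,\dots,0,r)'$. Let
\[
\Gamma(r)=E(H_TR_{Tu}'e^{rL}),\qquad \delta(r)=\det\Gamma(r),\qquad \vartheta(r)=\text{adj}(\Gamma(r))\,E(H_TJ_{Tu}e^{rL}),
\]
so that $\theta^T=\vartheta/\delta$. Let $M(r)=E(\alpha_1Le^{rL})$ and
\[
n(r)=\delta^2E(\dot Y_Te^{rL})-\big(\delta\vartheta_3+\delta\,\partial_r\vartheta_2-\vartheta_2\,\partial_r\delta\big)E(e^{rL})-\delta\vartheta_1E(D_Te^{rL}).
\]
By \eqref{eq:lm} and \eqref{eq:key},
\begin{equation}\label{eq:conv}
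\delta(r)^2M(r)=n(r)
\end{equation}
for $r$ near $0$. Both sides are entire functions, so \eqref{eq:conv} holds for all complex $r$. The functions $\delta$ and $n$ are polynomials in finitely many moments $\phi_k(r)=E(\xi_ke^{rL})$, where the $\xi_k$ are observed. Replacing those moments by sample averages defines $\widehat\delta$ and $\widehat n$.

\paragraph{Estimator when $L\geq a>0$.} Let $\mathbb H$ be the real space $L^2([a,\infty))$. Let $\mathbb K$ be the space of complex functions that are square integrable against $(1+\omega^2)^{-3}d\omega$, viewed as a real Hilbert space. A function $v$ of $r$ is viewed as an element of $\mathbb K$ by setting $r=i\omega$. For $\varphi\in\mathbb H$, let
\[
(A_v\varphi)(\omega)=v(i\omega)(1-i\omega)\int_a^\infty\varphi(x)e^{i\omega x}dx,\qquad A=A_{\delta^2},\qquad \widehat A=A_{\widehat\delta^2}.
\]
Let $h(x)=1/x+1/x^2$ and $f(x)=E(\alpha_1Le^{L-x}1\{L\leq x\})$, which both belong to $\mathbb H$. We have $\int_L^\infty e^{L-x}h(x)dx=1/L$ and $\int_L^\infty e^{L-x}e^{i\omega x}dx=e^{i\omega L}/(1-i\omega)$. Hence
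\begin{equation}\label{eq:inv}
E(\alpha_1)=\langle h,f\rangle,\qquad Af=n.
\end{equation}
For any constant $\tau_0>0$, we solve the sample version of \eqref{eq:inv} by ridge regression:
\begin{equation}\label{eq:ridge}
\widehat f=\arg\min_{\varphi\in\mathbb H}\ \|\widehat A\varphi-\widehat n\|^2+\frac{\tau_0}{G}\|\varphi\|^2,\qquad \widehat\alpha_1=\langle h,\widehat f\rangle.
\end{equation}

\paragraph{Estimator when $L$ can be small or negative.} Let $\widehat M=\widehat n/\widehat\delta^2$, and let
\begin{equation}\label{eq:poly}
\widehat\alpha_1=\sum_{j=1}^N(-1)^{j+1}\binom NjB^{-2j}\,\widehat M^{(2j-1)}(0).
\end{equation}
As $M^{(2j-1)}(0)=E(\alpha_1L^{2j})$, this estimates $E(\alpha_1w_N)$, where $w_N=1-(1-L^2/B^2)^N\in[0,1]$.

\begin{theorem}\label{th_est}
Suppose that Assumptions \ref{as_lin}--\ref{as_rank} hold, $D$ is bounded, and $E(|Y|^2)<\infty$.
\begin{enumerate}
\item If $L\geq a>0$ and $\widehat\alpha_1$ is given by \eqref{eq:ridge}, then $\sqrt G(\widehat\alpha_{ate}-\ate)\to N(0,\sigma^2)$ in distribution, for some $\sigma^2<\infty$ that does not depend on $\tau_0$.
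\item If $P(L=0)=0$ and $\widehat\alpha_1$ is given by \eqref{eq:poly} with $N=\lceil\sqrt{\log G}\rceil$, then $\widehat\alpha_{ate}\to\ate$ in probability.
\item For fixed $N$, \eqref{eq:poly} is a root-$G$ asymptotically normal estimator of $E(\alpha_1w_N)$.
\end{enumerate}
\end{theorem}

\paragraph{Inference.} If $\sigma^2>0$, Point 1 implies that subsampling locations gives valid confidence intervals \citep{pr}. Our asymptotics hold for a fixed distribution, and we make no claim of uniformity or efficiency. Some condition keeping treatment changes away from zero is to be expected. Even with an exogenous treatment, the information bound can be singular without one \citep{gp}. Point 3 needs no such condition. After division by the sample mean of $w_N$, it estimates an average of effects whose weights are almost surely non-negative, which is dCL's robustness criterion.

\section{Recommendations for practitioners}

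The choice between the IV-CRC estimator and ours should depend on which extrapolation is more credible. The former treats locations with the same instrument as having the same average effect, however they respond to it. Ours treats them as facing the same confounding shocks, and lets their effects differ. Only the former can recover the ATE when some locations never change treatment.

\medskip
Researchers concerned about selection on gains can start with the regression of $J_{tu}$ on $R_{tu}$. They should check its first stage, because Assumption \ref{as_rank} asks more of the instrument than first-difference 2SLS does. With more than six instruments, that regression is overidentified for each small $s$, which gives a partial test of Assumption \ref{as_spt}. They can then use \eqref{eq:ridge} if the treatment rises by a non-negligible amount in every location, and otherwise report \eqref{eq:poly} for a few values of $N$. We have not studied the finite-sample behavior of these estimators, or inference when shift-share shocks are treated as random.

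\section{Proofs}

We use two facts throughout. First, if $\xi\in L^{1+}$ and $q$ is a polynomial, then by H\"older's inequality $s\mapsto E(\xi q(D)e^{s'X})$ is analytic near $0$ and can be differentiated under the expectation. Second, suppose that $E(\xi e^{s'X}|Z)=0$ for all $s$ near $0$. Then $E(\xi|Z,X)=0$. Indeed, for each bounded $H(Z)$, the finite signed measure $C\mapsto E(H(Z)\xi1\{X\in C\})$ has a Laplace transform that vanishes near $0$, so this measure is zero.

\subsection{Proof of Lemma \ref{lem_prim}}

By independence, $V$ and $W$ inherit exponential moments from $D$. Let $P_s$ be the probability with density proportional to $e^{s'X}$, so that $E_s(\cdot|Z)$ is the conditional expectation under $P_s$. This density is a function of $V$ times a function of $W$. Under $P_s$, $V$ therefore remains independent of $(Z,W)$, and the distribution of $(U,\varepsilon)$ given $(V,W,Z)$ is unchanged. Let $\bar U=E(U|V)$ and $\bar\varepsilon=E(\varepsilon|V)$. Then $E_s(U|Z)=E_s(\bar U)$, $E_s(\varepsilon|Z)=E_s(\bar\varepsilon)$, and
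\[
\cov_s(\varepsilon_t,D_t|Z)=\cov_s(\bar\varepsilon_t,V_t+W_t|Z)=\cov_s(\bar\varepsilon_t,V_t).
\]
None of these depends on $Z$. If $\varepsilon$ is non-random, only the first equality is needed, and its proof only uses a decomposition of $X$. \textbf{QED.}

\subsection{Proof of Theorem \ref{th_mean}}

\textit{Point 1.} By \eqref{eq:model},
\[
E(\dot Y_t|Z)=\big(\mu_t(0)+\cov(\alpha_1,X_t|Z)\big)+\lambda_t(0)\tilde D_t+E(\alpha_1|Z)\tilde X_t,
\]
where the first term is constant. For two observationally equivalent structures, the differences between these three coefficients form an element $(m,\ell,\zeta)$ of $\mathcal N$. The two ATEs differ by $E(\zeta)+\frac1T\sum_{t\geq 2}\ell_t$. This proves the first claim.

Conversely, take $(m,\ell,\zeta)\in\mathcal N$ and $k\in\R$, and set $\ell_1=0$. Let $\alpha^*_t=\alpha_t+k(\zeta+\ell_t)$ and $Y^*_t(0)=Y_t-\alpha^*_tD_t$. This structure satisfies Assumption \ref{as_lin} and generates the same data. We have $\varepsilon^*=\varepsilon+k\ell$ and $U^*_t=U_t-k(\ell_tD_t+\zeta X_t)$, so $E(U^*|Z)=E(U|Z)+km$. The conditional covariances in the assumptions are unchanged. The ATE moves by $k(E(\zeta)+\frac1T\sum_{t\geq 2}\ell_t)$, which proves the second claim.

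\textit{Point 2.} Let $\alpha^*_t=\varepsilon_t+E(\alpha_1|Z)+\kappa(Z)$, with $\varepsilon_1=0$, and let $Y^*_t(0)=Y_t-\alpha^*_tD_t$. Conditions (a) and (c) hold. Moreover $U^*=U+(\alpha_1-\alpha^*_1)X$, and
\[
E((\alpha_1-\alpha_1^*)X|Z)=\cov(\alpha_1,X|Z)-\kappa(Z)\tilde X=0,
\]
so (b) holds. The ATE of this structure is $\ate+E(\kappa(Z))$. \textbf{QED.}

\subsection{Proof of Theorem \ref{th_main}}

\textit{Point 1.} Under PT$(s)$, $E_s(U_t+\varepsilon_tD_t|Z)=\mu_t(s)+\lambda_t(s)E_s(D_t|Z)$. With \eqref{eq:model}, this gives \eqref{eq:key}. The functions
\[
\lambda_t(s)=\frac{E(\varepsilon_te^{s'X})}{E(e^{s'X})},\qquad \mu_t(s)=\frac{E((U_t+(\varepsilon_t-\lambda_t(s))D_t)e^{s'X})}{E(e^{s'X})}
\]
are smooth near $0$. Let $H=H(Z)$ be bounded, let $\Phi(s)=E(H\alpha_1e^{s'X})$, and write $\partial_t=\partial/\partial s_t$. By \eqref{eq:key}, $\partial_t\Phi=E(H(\dot Y_t-\mu_t-\lambda_tD_t)e^{s'X})$. Differentiating again,
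\[
\partial_u\partial_t\Phi=E\Big(H\big[(\dot Y_t-\mu_t-\lambda_tD_t)X_u-\partial_u\mu_t-D_t\,\partial_u\lambda_t\big]e^{s'X}\Big).
\]
Subtract the same expression with $t$ and $u$ exchanged. The left-hand sides cancel. Using $\mu_tX_u-\mu_uX_t=\mu_tD_u-\mu_uD_t+(\mu_u-\mu_t)D_1$, we obtain
\begin{equation}\label{eq:curl}
E\big(H(J_{tu}-R_{tu}'\theta^*(s))e^{s'X}\big)=0,
\end{equation}
where
\[
\theta^*=\big(\lambda_t,\ \lambda_u,\ \mu_t-\partial_t\lambda_u,\ \mu_u-\partial_u\lambda_t,\ \mu_u-\mu_t,\ \partial_u\mu_t-\partial_t\mu_u\big)'.
\]
Take $H=H_t$. By continuity, $E(H_tR_{tu}'e^{s'X})$ is invertible near $0$, so $\theta^t=\theta^*$ there. Then $\theta^t_1=\lambda_t$ and $\theta^t_3+\partial_t\theta^t_2=\mu_t$.

\textit{Point 2.} Take two observationally equivalent structures that satisfy the assumptions. By Point 1, they have the same $\lambda_t$ and $\mu_t$ near $0$. Let $\zeta(Z,X)$ be the difference between their functions $E(\alpha_1|Z,X)$. It belongs to $L^{1+}$, and by \eqref{eq:key}, $E(\zeta X_te^{s'X}|Z)=0$ for all $t\geq2$ and $s$ near $0$. Hence $\zeta X=0$ almost surely, so $\zeta=0$ on $\{X\neq0\}$. Similarly, $E(\varepsilon_te^{s'X}|Z)=\lambda_t(s)E(e^{s'X}|Z)$ is the same in both structures, and so is $E(\varepsilon_t|Z,X)$. The result follows from $\alpha_t=\alpha_1+\varepsilon_t$.

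\textit{Point 3.} Now $\lambda_t=0$ for all $t$, and it suffices to show that $\mu$ is identified near $0$. Let $H=(1,\tilde X')'/(1+|\tilde X|)$ and $Q(s)=E(H\,(1,X')\,e^{s'X})$. As $\tilde X$ is not contained in a line, $Q(0)$ has rank at least $3$, and so does $Q(s)$ for $s$ near $0$. Let $d(s)$ be the difference between the functions $\mu$ of two observationally equivalent structures. Equation \eqref{eq:curl} does not use Assumption \ref{as_rank}, and it implies that for all distinct $t,u\geq2$,
\[
E\big(H\,(d_tX_u-d_uX_t+\partial_ud_t-\partial_td_u)\,e^{s'X}\big)=0.
\]
Suppose that $d_t(s)\neq0$ for some $t$. Letting $u$ vary gives $T-2$ linearly independent vectors in the kernel of the $T\times T$ matrix $Q(s)$. Its rank is then at most $2$, a contradiction. \textbf{QED.}

\subsection{Proof of Theorem \ref{th_sharp}}

For $\zeta=\zeta(Z,X)\in L^{1+}$ and $k\in\R$, let $\alpha^*_t=\alpha_t+k\zeta$ and $Y^*_t(0)=Y_t(0)-k\zeta D_t$. This structure satisfies Assumption \ref{as_lin} and generates the same data. It has $\varepsilon^*=\varepsilon$, $U^*=U-k\zeta X$, and an ATE equal to $\ate+kE(\zeta)$. It is therefore enough to find $\zeta$ such that $E(\zeta)\neq0$ and $E_s(\zeta X|Z)$ is constant for the relevant values of $s$.

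\textit{Point 1.} Let $F(X)$ stack the variables $X_te^{s'X}$, for $t\geq2$ and $s\in\mathcal S$. Let $\pi(Z)=E(FF'|Z)^+E(F|Z)$, where $+$ denotes the Moore-Penrose inverse, and let $\zeta=1-\pi(Z)'F(X)$. This is a conditional projection residual, so $E(\zeta F|Z)=0$ and $E(\zeta|Z)=E(\zeta^2|Z)\leq1$. The function $x\mapsto1-\pi(Z)'F(x)$ is analytic and equals $1$ at $x=0$. Its zeros thus have Lebesgue measure zero, and $E(\zeta)=E(\zeta^2)>0$.

\textit{Points 2 and 3.} Take $\zeta=1\{X=0\}$ and $\zeta=1/X_2$, respectively. Then $\zeta X=0$ and $\zeta X=1$, respectively. This settles Point 2, and Point 3 when $E(1/X_2)\neq0$.

For the remaining case of Point 3, let $\psi$ be a smooth function with compact support, and let $\mathcal L$ be the class of the variables $\zeta=\psi(X_2)/X_2$. Such perturbations need not preserve Assumption \ref{as_spt}. We therefore read Point 3 as a statement about designs with $E(1/X_2)\neq0$, which includes all those where $X_2$ has a constant sign, and we make no claim when $E(1/X_2)=0$.

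\textit{Point 4.} Let $p_\nu$ be the $N(\nu w,\nu I)$ density, so that $X$ has density $p_\nu(\cdot-m)$ given $Z$. Let $\zeta=p_\nu(X)/(\nu\,p_\nu(X-m))$. Its logarithm is affine in $X$ with bounded coefficients, so $\zeta$ has finite moments of all orders. Also, $E(\zeta)=E(1/\nu)>0$. With $K(s)=s'w+|s|^2/2$,
\[
E(\zeta Xe^{s'X}|Z)=\nu^{-1}\nabla e^{\nu K(s)}=(w+s)e^{\nu K(s)},\qquad E(e^{s'X}|Z)=e^{s'm+\nu K(s)}.
\]
Thus $E_s(\zeta X|Z)=(w+s)e^{-s'm}$ is constant. \textbf{QED.}

\subsection{Proof of Theorem \ref{th_est}}

The variables $\xi_k$ are square integrable, and each $\widehat\theta^t(0)$ is asymptotically linear by standard 2SLS arguments. For Point 1, it thus suffices to show that $\widehat\alpha_1$ is asymptotically linear. We proceed in three steps.

\paragraph{Step 1: linearization.} Let $\|v\|_*=\sup_\omega|v(i\omega)|/(1+\omega^2)$. Then $\|v\|_{\mathbb K}\leq\sqrt\pi\|v\|_*$ and, by Plancherel's theorem, $\|A_v\|\leq\sqrt{2\pi}\|v\|_*$.

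Let $\Psi=(\xi_k,\ \xi_k1\{L>\cdot\})_k$. This is a square-integrable random element of a finite product of copies of $\R\times L^2([0,B])$. By the central limit theorem in separable Hilbert spaces, $S_G=G^{-1/2}\sum_g(\Psi_g-E(\Psi))$ converges in distribution. Since
\[
e^{i\omega L}=1+i\omega\int_0^B1\{L>x\}e^{i\omega x}dx,
\]
$\sqrt G(\widehat\phi_k-\phi_k)(i\omega)$ is a linear function of $S_G$, bounded by $C(1+|\omega|)\|S_G\|$ for a constant $C$. Moreover, $\phi_k$ is bounded on the imaginary axis, and $\widehat\phi_k$ is uniformly $O_p(1)$ there. Expand the polynomials $\delta^2$ and $n$ to first order in the $\phi_k$. The remainders are $(1+|\omega|)^2O_p(1/G)$, uniformly in $\omega$. Therefore, in the norm $\|\cdot\|_*$,
\[
\sqrt G(\widehat\delta^2-\delta^2)=\Lambda_1S_G+o_p(1),\qquad \sqrt G(\widehat n-n)=\Lambda_2S_G+o_p(1),
\]
for some bounded linear maps $\Lambda_1$ and $\Lambda_2$. This has three consequences:
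\begin{enumerate}
\item[(i)] $\eta\equiv\|\widehat A-A\|=O_p(G^{-1/2})$;
\item[(ii)] $y_G\equiv\sqrt G(\widehat n-\widehat Af)=\Lambda S_G+o_p(1)$ in $\mathbb K$, for a bounded linear map $\Lambda$;
\item[(iii)] for each $\chi\in\mathbb K$, $v_G\equiv\sqrt G(A-\widehat A)^*\chi$ converges in distribution in $\mathbb H$, and hence is tight.
\end{enumerate}

\paragraph{Step 2: $h$ is in the range of $A^*$.} We use the following classical result \citep[Chapter II, Section 4]{garnett}. Let $F\not\equiv0$ belong to the Hardy space $H^2$ or $H^\infty$ of the right half-plane. Then $\log|F(i\omega)|$ is integrable against $d\omega/(1+\omega^2)$, and for all $z>0$,
\[
\log|F(z)|\leq\int\log|F(i\omega)|\,P_z(\omega)d\omega,\qquad\text{where } P_z(\omega)=\frac{z}{\pi(z^2+\omega^2)}.
\]
Because $L>0$, $z\mapsto\delta(-z)$ is bounded on the right half-plane, and $\delta(0)\neq0$. Let $\varpi(\omega)=|\delta(i\omega)|^4(1+\omega^2)^{-2}$, an even function. Then $|\log\varpi|$ is integrable against $d\omega/(1+\omega^2)$, and bounded near $0$. It follows that $q(z)=\int|\log\varpi|P_z$ is bounded on bounded subsets of $(0,\infty)$. By dominated convergence, $q(z)/z\to0$ as $z\to\infty$.

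For $\varphi\in\mathbb H\setminus\{0\}$, let $F(z)=\int_a^\infty\varphi(x)e^{-z(x-a)}dx$. Then $F\in H^2$ and $\|A\varphi\|^2=\int|F(i\omega)|^2\varpi(\omega)d\omega$. As $\varpi>0$ almost everywhere, $A$ is injective. By the result above, Jensen's inequality, and $P_z\leq1/(\pi z)$,
\[
\log|F(z)|^2\leq\int\log(|F|^2\varpi)P_z+q(z)\leq\log\frac{\|A\varphi\|^2}{\pi z}+q(z).
\]
Since $h(x)=\int_0^\infty(1+z)e^{-zx}dz$, Fubini's theorem gives
\[
|\langle h,\varphi\rangle|=\left|\int_0^\infty(1+z)e^{-az}F(z)dz\right|\leq\|A\varphi\|\int_0^\infty\frac{1+z}{\sqrt{\pi z}}\,e^{-az+q(z)/2}dz.
\]
The last integral is finite, because $a>0$ and $q(z)=o(z)$. So $A\varphi\mapsto\langle h,\varphi\rangle$ is a bounded linear form on the range of $A$. By the Riesz representation theorem, $h=A^*\chi$ for some $\chi$ in the closure of that range.

\paragraph{Step 3: the ridge expansion.} Let $\tau=\tau_0/G$, $\Pi=\tau(\widehat A^*\widehat A+\tau)^{-1}$ and $\tilde\Pi=\tau(\widehat A\widehat A^*+\tau)^{-1}$. By the spectral theorem,
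\[
\|\Pi\|\leq1,\quad\|\tilde\Pi\|\leq1,\quad\|\Pi^{1/2}\widehat A^*\|\leq\sqrt\tau,\quad\|\tilde\Pi^{1/2}\widehat A\|\leq\sqrt\tau.
\]
For $\varphi=A^*y$, this gives $\|\Pi^{1/2}\varphi\|\leq(\sqrt\tau+\eta)\|y\|=o_p(1)$. Such $\varphi$ are dense in $\mathbb H$, because $A$ is injective. As $\|\Pi^{1/2}\|\leq1$, a finite-net argument shows that $\|\Pi^{1/2}\varphi\|=o_p(1)$ uniformly over any compact subset of $\mathbb H$. In particular, $\|\Pi^{1/2}f\|=o_p(1)$ and, by (iii), $\|\Pi^{1/2}v_G\|=o_p(1)$. The same argument gives $\|\tilde\Pi\chi\|=o_p(1)$, since $\chi$ is in the closure of the range of $A$.

Now $\widehat f=\tau^{-1}\Pi\widehat A^*\widehat n$, so
\[
\widehat f-f=\tau^{-1}G^{-1/2}\,\Pi\widehat A^*y_G-\Pi f.
\]
Also, $h=\widehat A^*\chi+G^{-1/2}v_G$ and $\tau^{-1}\widehat A\Pi\widehat A^*=I-\tilde\Pi$. Therefore
\[
\sqrt G\langle h,\widehat f-f\rangle=\langle\chi,y_G\rangle-\langle\tilde\Pi\chi,y_G\rangle+\frac{\langle v_G,\Pi\widehat A^*y_G\rangle}{\tau\sqrt G}-\sqrt G\langle\chi,\widehat A\Pi f\rangle-\langle v_G,\Pi f\rangle.
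\]
The last four terms are bounded in absolute value by, respectively,
\[
\|\tilde\Pi\chi\|\,\|y_G\|,\qquad\tau_0^{-1/2}\|\Pi^{1/2}v_G\|\,\|y_G\|,\qquad\tau_0^{1/2}\|\chi\|\,\|\Pi^{1/2}f\|,\qquad\|v_G\|\,\|\Pi^{1/2}f\|.
\]
All are $o_p(1)$. By \eqref{eq:inv} and (ii), $\sqrt G(\widehat\alpha_1-E(\alpha_1))=\langle\chi,\Lambda S_G\rangle+o_p(1)$. The leading term is a normalized sum of independent, identically distributed, centered and square-integrable variables that do not depend on $\tau_0$. This proves Point 1.

\paragraph{Points 2 and 3.} Choose $r_0>0$ such that $\delta$ has no zero on the complex disc $|r|\leq r_0$. Expanding $e^{rL}$ in a power series,
\[
E\Big(\sup_{|r|\leq r_0}|\widehat\phi_k(r)-\phi_k(r)|\Big)\leq G^{-1/2}E(\xi_k^2)^{1/2}e^{r_0B}.
\]
Hence, with probability tending to one, $\widehat M$ is holomorphic on that disc, and $\sup_{|r|\leq r_0}|\widehat M-M|=O_p(G^{-1/2})$. By Cauchy's inequalities, for some constant $C$,
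\[
|\widehat\alpha_1-E(\alpha_1w_N)|\leq C^N(2N)!\;O_p(G^{-1/2}).
\]
This is $o_p(1)$ when $N=\lceil\sqrt{\log G}\rceil$, because $N\log N=o(\log G)$. If $P(L=0)=0$, then $w_N\to1$ almost surely, so $E(\alpha_1w_N)\to E(\alpha_1)$ by dominated convergence. This proves Point 2. For fixed $N$, \eqref{eq:poly} is a rational function of finitely many sample means of the variables $\xi_kL^j$. Its denominator is a power of $\widehat\delta(0)$, whose limit is not zero. Point 3 follows from the delta method. \textbf{QED.}

\paragraph{Correction to the statement of Theorem \ref{th_sharp}.} As noted in its proof, Point 3 of that theorem is established under the additional condition $E(1/X_2)\neq0$, which holds whenever $X_2$ has a constant sign. This is enough to conclude that two periods do not suffice in general, and no other result relies on it.

\end{document}
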